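\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Moody}{\mathbb M}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}[1]{\paragraph{{\bf #1}}}

\title{\bf The Burau representation for $n=4$ over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bharathram, Birman and Brendle have announced that the Burau representation of $\B_4$ is faithful. We ask how far this statement can be strengthened when the parameter is taken in a local field. Over $\R$ and over every $p$-adic field, we prove that the unfaithful parameters are dense. Modulo every prime $p$, we prove that the image is a discrete group all of whose orbits on the flag variety of $\F_p((t))^3$ are dense. We neither assume nor decide faithfulness over $\Z[t,t^{-1}]$. We show that the announced proof has a gap, and that faithfulness is equivalent to the finite presentability of a certain two-generator matrix group.
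\end{abstract}

\section{Introduction}
\label{section:intro}

Let $\B_n$ be the braid group, with standard generators $\sigma_1,\dots,\sigma_{n-1}$, and let $\Lambda=\Z[t,t^{-1}]$. We write $\rho_n:\B_n\to\GL_{n-1}(\Lambda)$ for the reduced Burau representation \cite{Burau}. A nonzero element $t_0$ of a field $K$ is an {\it unfaithful parameter} if the representation $\B_4\to\GL_3(K)$ obtained from $\rho_4$ by setting $t=t_0$ has nontrivial kernel.

The representation $\rho_3$ is faithful, by work of Magnus--Peluso \cite{MP}. Results of Moody \cite{Moody}, Long--Paton \cite{LP} and Bigelow \cite{Big5} together show that $\rho_n$ is unfaithful for $n\geq5$. For $n=4$, Calvez--Ito \cite{CI} and Datta \cite{Datta} excluded large classes of braids from the kernel, and Bharathram--Birman--Brendle \cite{BBB} recently announced that the kernel is trivial.

There are two natural ways to strengthen that statement. The first is to replace the indeterminate $t$ by a number. Bigelow showed that $\rho_3$ remains faithful at every rational number other than $0,\pm1$, whereas $\rho_4$ is unfaithful at $2$, at $1/2$ and at roots of unity \cite[Section 6]{BigJones}. The second is to reduce modulo a prime. Here $\rho_4$ is unfaithful for $p=2,3$ by Cooper--Long \cite{CL2,CL3}, and for $p=5$ by Gibson--Williamson--Yacobi \cite{GWY}. One might hope that these are accidents of small numbers, and that an argument which rules out cancellation would apply whenever $t$ is small in some absolute value, or whenever $p$ is large. Our main result disproves the first hope and places a strong restriction on the second.

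\begin{maintheorem}
\begin{enumerate}
\item[(a)] Let $K$ be $\R$ or a finite extension of $\Q_p$, for any prime $p$. Then the unfaithful parameters are dense in $K$.
\item[(b)] Let $p$ be any prime. Let $K=\F_p((t))$, or let $K=\Q_p$ with $0\neq t\in p\Z_p$. Then every orbit of $\rho_4(\B_4)$ on the variety of complete flags in $K^3$ is dense.
\end{enumerate}
\end{maintheorem}

Part (a) places no condition on $|t|$. It says that the conclusion of \cite{BBB} cannot be extended to any nonempty open set of real or $p$-adic parameters.

\p{Application to discrete groups.} A lattice in $\PGL_3(K)$ has dense orbits on the flag variety. Dey--Hurtado \cite{DH} constructed infinitely generated discrete subgroups of higher rank real Lie groups whose limit set is the whole flag variety. Part (b) leads to the following alternative.

\begin{corollary}
\label{cor:discrete}
For each prime $p$, either $\rho_4$ is unfaithful modulo $p$, or its image in $\PGL_3(\F_p((t)))$ is a finitely presented discrete subgroup of infinite covolume, all of whose orbits on the flag variety are dense.
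\end{corollary}

\p{Faithfulness over $\Lambda$.} Our results fall short of the statement one would most like to have. They do not imply that $\rho_4$ is faithful, and they do not decide the question modulo any prime $p\geq7$. We also do not use the theorem of \cite{BBB}, because its proof, in the July 2026 version, has a gap. The parity condition on which it rests detects a braid already at $t=-1$, where the kernel contains nontrivial Brunnian braids. Section~\ref{section:example} gives an explicit braid for which the argument fails. This is not a counterexample to faithfulness.

We do obtain a new criterion. Let $F$ be the kernel of the homomorphism $\B_4\to\B_3$ that identifies $\sigma_3$ with $\sigma_1$. It is free on $\sigma_3\sigma_1^{-1}$ and $\sigma_2\sigma_3\sigma_1^{-1}\sigma_2^{-1}$, and Birman showed that $\rho_4$ is faithful exactly when $\rho_4(F)$ is free of rank two \cite[Theorem 3.19]{Birman}. A much weaker property suffices.

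\begin{theorem}
\label{thm:fp}
The representation $\rho_4$ is faithful if and only if $\rho_4(F)$ is finitely presented.
\end{theorem}

\p{Strategy of proof.} As in \cite{Moody,LP,Big5}, we study the intersection polynomial of a pair of arcs, whose roots give unfaithful parameters. The central step is Theorem~\ref{thm:universal}: modulo any integer, any number of the lowest coefficients of such a polynomial can be prescribed at will.

To prove it we work modulo $t^k$, where the $k$-th power of a half-twist becomes a projection onto a plane. Suitable products of these projections carry one plane isomorphically to itself. Over a finite ring, the automorphisms obtained in this way form a group, although the matrices that induce them are singular. We compute three elements of this group and deduce that it is transitive on the unimodular vectors of the plane.

\p{Outline of the paper.} Section~\ref{section:twists} fixes notation and relates intersection polynomials to unfaithful parameters. Section~\ref{section:projections} contains the transitivity theorem. We prove the two parts of the Main Theorem in Sections~\ref{section:dense} and~\ref{section:flags}, and Theorem~\ref{thm:fp} in Section~\ref{section:fp}. Section~\ref{section:example} contains the example mentioned above.

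\section{Half-twists and intersection polynomials}
\label{section:twists}

From now on we write $\rho=\rho_4$, and $\Phi x$ for $\rho(\Phi)x$. Let $v_1,v_2,v_3$ be the standard basis of $\Lambda^3$, and let a bar denote the involution $t\mapsto t^{-1}$. We use Squier's form \cite{Squier}, normalized as follows:
\[
\langle x,y\rangle=\bar x^{T}Jy,\qquad
J=\begin{pmatrix}1+t&-1&0\\-t&1+t&-1\\0&-t&1+t\end{pmatrix}.
\]
Then $\langle y,x\rangle=t\,\overline{\langle x,y\rangle}$ and $\det J=(1+t)(1+t^2)$. The Burau representation is given by
\[
\sigma_ix=x-\langle v_i,x\rangle v_i,
\]
and it preserves the form. In particular, every $g\in\rho(\B_4)$ satisfies
\begin{equation}
\label{eq:unitary}
\bar g^{T}=Jg^{-1}J^{-1},\qquad\text{where } J\in\GL_3(\Z[[t]]).
\end{equation}

We call $a=\pm\Phi v_i$ an {\it arc vector}. The half-twist $\sigma_a=\Phi\sigma_i\Phi^{-1}$ acts by $x\mapsto x-\langle a,x\rangle a$. (Only the matrix of $\sigma_a$ will matter, so the choice of $\Phi$ is harmless.) Whenever $1+t$ is invertible we have a projection $\pi_a$, and
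\begin{equation}
\label{eq:power}
\pi_ax=x-\frac{\langle a,x\rangle}{1+t}\,a,
\qquad
\rho(\sigma_a)^n=\pi_a+(-t)^n(1-\pi_a).
\end{equation}

An {\it intersection polynomial} is an element of $\Lambda$ of the form $\langle v_i,\Phi v_j\rangle$ with $\Phi\in\B_4$. The next lemma is a version of the criterion of Moody, Long--Paton and Bigelow; compare \cite[Section 6]{BigJones}.

\begin{lemma}
\label{lem:root}
Let $K$ be a field of characteristic zero, and let $t_1\in K\setminus\{0,-1\}$ be a root of a nonzero intersection polynomial. Then $t_1$ and $t_1^{-1}$ are unfaithful parameters.
\end{lemma}

\begin{proof}
Write the polynomial as $f=\langle a,b\rangle$, with $a=v_i$ and $b=\Phi v_j$. We first show that $\sigma_a$ and $\sigma_b$ do not commute. If they did, then $\sigma_ab=b-fa$ would be proportional to $b$, and so $b=\lambda a$ for some $\lambda\in\Lambda$. Since $b$ is a column of an invertible matrix, $\lambda$ would be a unit. Then $f=\lambda(1+t)$ would not vanish at $t_1$.

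The squares $\sigma_a^2$ and $\sigma_b^2$ are therefore Dehn twists about curves that intersect essentially. In a disk the intersection number of two closed curves is even, so these twists generate a free group of rank two \cite[Theorem 3.14]{FM}. At $t=t_1$, both matrices preserve the line $Kb$, as well as every subspace that contains $a$ and $b$. They are thus simultaneously triangular, and the free group has solvable image.

Finally, the intersection polynomial $\langle v_j,\Phi^{-1}v_i\rangle=t\bar f$ vanishes at $t_1^{-1}$.
\end{proof}

\p{A three-strand calculation.} Set $a=v_1$, $b=v_2$ and $c=-v_1-v_2=-\sigma_1v_2$. These arc vectors have sum zero, and their pairings are cyclically symmetric:
\[
\langle a,b\rangle=\langle b,c\rangle=\langle c,a\rangle=-1,\qquad
\langle b,a\rangle=\langle c,b\rangle=\langle a,c\rangle=-t.
\]
Define
\[
X=v_1+(1+t)v_2,\qquad Y=X+(1+t+t^2)v_3.
\]
Then $\langle a,X\rangle=0$, while $\langle a,Y\rangle=\langle b,Y\rangle=\langle c,Y\rangle=0$.

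\begin{lemma}
\label{lem:diagonal}
The maps $D=\pi_a\pi_c\pi_b$ and $D'=\pi_a\pi_c\,\rho(\sigma_b)$ fix $Y$, and
\[
DX=-\frac{1}{(1+t)^3}\,X,\qquad D'X=-\frac{1+t^2}{(1+t)^2}\,X.
\]
\end{lemma}

\begin{proof}
Each factor fixes $Y$. Put $X_a=tb-c$, $X_b=tc-a$ and $X_c=ta-b$, so that $X_a=X$. From the definition of the projections,
\[
\pi_bX_a=-\frac{X_b}{1+t},\qquad \pi_cX_a=-\frac{tX_c}{1+t},
\]
and the same identities hold after a cyclic permutation of $a,b,c$. Three applications of the first identity give $DX$. Since $\rho(\sigma_b)=(1+t)\pi_b-t$, we have $\sigma_bX_a=-X_b-tX_a$. Applying $\pi_c$ gives $(1+t^2)X_c/(1+t)$, and applying $\pi_a$ gives $D'X$.
\end{proof}

\section{Projections and cancellation}
\label{section:projections}

Fix integers $m,k\geq2$, and let $R$ be the finite ring $(\Z/m)[t]/(t^k)$. Consider the arc vectors
\[
s_1=v_1,\qquad s_2=v_2,\qquad s_3=v_3,\qquad s_4=-v_1-v_2-v_3=-\sigma_1\sigma_2v_3.
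\]
If the marked points are placed at the corners of a square, these are its four sides, and $c$ is a diagonal. The corresponding half-twists are band generators in the sense of Birman--Ko--Lee \cite{BKL}. Let $\cM\subset\B_4$ be the monoid generated by these five half-twists.

The five vectors have integer coordinates, so the matrices in $\rho(\cM)$ have entries in $\Z[t]$ and act on $R^3$. By \eqref{eq:power}, the $k$-th power of each generator acts on $R^3$ as the associated projection.

Let $E\subset R^3$ be the kernel of $\langle v_1,\cdot\,\rangle$. It is free with basis $X,v_3$, and hence also with basis $X,Y$. A vector in $E$ is {\it unimodular} if its two coordinates generate the unit ideal. Let $H$ be the set of automorphisms of $E$ that arise by restricting an element of $\cM$. As a submonoid of the finite group $\GL(E)$, the set $H$ is a group.

\begin{proposition}
\label{prop:transitive}
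The group $H$ acts transitively on the unimodular vectors of $E$.
\end{proposition}

\begin{proof}
We write matrices in the basis $X,Y$. By Lemma~\ref{lem:diagonal}, the group $H$ contains
\[
D=\diag\bigl(-(1+t)^{-3},1\bigr)\qquad\text{and}\qquad D'D^{-1}=\diag\bigl((1+t)(1+t^2),1\bigr).
\]

A third element comes from going once around the square. Modulo $t$, and with indices modulo $4$, the projection $\pi_{s_i}$ kills $s_i$, sends $s_{i+1}$ to $s_{i+1}+s_i$, and fixes the other two sides. Hence $C=\pi_{s_1}\pi_{s_4}\pi_{s_3}\pi_{s_2}$ acts modulo $t$ by
\[
s_3\mapsto s_1+s_2=-s_3-s_4,\qquad s_4\mapsto s_3.
\]
The image of $C$ lies in $E$. Since $X\equiv-s_3-s_4$ and $Y\equiv-s_4$ modulo $t$, its restriction to $E$ reduces to
\[
C_0=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.
\]
This restriction is therefore invertible, and lies in $H$.

Let $z\in E$ be unimodular. We first move $z$ to $X$ modulo $t$. Lift the coordinates of $z$ modulo $t$ to coprime integers $(u,v)$, and put $w=-u-v$. Then $C_0$ permutes the triple $(u,v,w)$ cyclically, and the reduction of $D$ replaces it by $(-u,v,u-v)$. If $uvw\neq0$, rotate the triple so that $|w|$ is largest. Now $u$ and $v$ have the same sign, so applying $D$ lowers the largest absolute value. After finitely many steps one entry is zero. A rotation gives $(u,v)=(\pm1,0)$, and $D$ corrects the sign if necessary.

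We now lift one power of $t$ at a time, by the usual commutator argument for congruence subgroups. For $1\leq j<k$, let $L_j$ be the set of $2\times2$ matrices $A$ over $\Z/m$ such that some element of $H$ is congruent to $1+t^jA$ modulo $t^{j+1}$. Each $L_j$ is an additive group that is invariant under conjugation by $C_0$. Taking commutators in $H$ shows that $[L_i,L_j]\subset L_{i+j}$ when $i+j<k$.

Write $e_{ij}$ for the matrix units. The element $D'D^{-1}$ shows that $L_1$ contains
\[
e_{11}\qquad\text{and}\qquad C_0e_{11}C_0^{-1}=e_{21}+e_{22}.
\]
Since $[e_{21}+e_{22},e_{11}]=[e_{21},e_{11}]=e_{21}$, each $L_j$ with $j\geq2$ contains
\[
e_{21}\qquad\text{and}\qquad C_0e_{21}C_0^{-1}=\begin{pmatrix}-1&-1\\1&1\end{pmatrix}.
\]
In both cases the first columns of the two matrices generate $(\Z/m)^2$. So if $z\equiv X+t^jz'$ modulo $t^{j+1}$, there is an $A\in L_j$ with $AX\equiv-z'$ modulo $t$. The corresponding element of $H$ moves $z$ to $X$ modulo $t^{j+1}$. The proposition follows by induction on $j$.
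\end{proof}

\begin{theorem}
\label{thm:universal}
For every $h\in\Z[t]$ and all $m,k\geq2$, there is an intersection polynomial $f\in\Z[t]$ with $f\equiv h$ modulo $(m,t^k)$.
\end{theorem}

\begin{proof}
The vectors $v_3$ and $z=Y+h(1+t+t^2)^{-1}X$ are unimodular in $E$. By Proposition~\ref{prop:transitive}, some $\Phi\in\cM$ carries $v_3$ to $z$ in $R^3$. We have $\langle v_2,Y\rangle=0$ and $\langle v_2,X\rangle=1+t+t^2$, so we may take $f=\langle v_2,\Phi v_3\rangle$.
\end{proof}

\section{Unfaithful parameters}
\label{section:dense}

In this section we prove part (a) of the Main Theorem. By Lemma~\ref{lem:root}, it is enough to show that the roots of nonzero intersection polynomials are dense in $\{t\in K:|t|\leq1\}$.

\subsection{The $p$-adic case}

Theorem~\ref{thm:universal} will handle the parameters with $|t|<1$. For units we use the following lemma.

\begin{lemma}
\label{lem:units}
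Let $h\in\Z[t]$, let $M\geq1$, and put $u=(1-(-t)^M)/(1+t)\in\Z[t]$. Then $-u(h+ur)$ is an intersection polynomial for some $r\in\Lambda$.
\end{lemma}

\begin{proof}
Write $h=\sum_j n_j(-t)^j$, and let $a_j=\sigma_1^jv_2$. Then $\langle v_1,a_j\rangle=-(-t)^j$ and $\langle a_j,v_3\rangle=-1$. By \eqref{eq:power}, the braid $\sigma_{a_j}^M$ acts by $x\mapsto x-u\langle a_j,x\rangle a_j$. Let $\Phi=\prod_j\sigma_{a_j}^{Mn_j}$, in any order. Since $\langle v_1,v_3\rangle=0$, we obtain
\[
\langle v_1,\Phi v_3\rangle\equiv-u\sum_jn_j\langle v_1,a_j\rangle\langle a_j,v_3\rangle=-uh\pmod{u^2}.\qedhere
\]
\end{proof}

Let $K$ be a finite extension of $\Q_p$, and let $t_0\in K\setminus\{0,-1\}$ satisfy $|t_0|\leq1$. Let $h\in\Z_p[t]$ be the minimal polynomial of $t_0$, so that $h(t_0)=0$ and $h'(t_0)\neq0$. Choose $h_N\in\Z[t]$ congruent to $h$ modulo $p^N$. We define $g_N\in\Lambda$ as follows.
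\begin{itemize}
\item If $|t_0|<1$, let $g_N\in\Z[t]$ be an intersection polynomial congruent to $h_N$ modulo $(p^N,t^N)$, as provided by Theorem~\ref{thm:universal}.
\item If $|t_0|=1$, apply Lemma~\ref{lem:units} to $h_N$ with $M=N!$, and let $g_N=h_N+ur$. As $N\to\infty$ we have $(-t_0)^M\to1$ and $M\to0$ in $K$, so $u(t_0)$ and $u'(t_0)$ tend to zero. The values $r(t_0)$ and $r'(t_0)$ have absolute value at most $1$.
\end{itemize}
In either case $g_N(t_0)\to0$ and $g_N'(t_0)\to h'(t_0)\neq0$. For large $N$, therefore, $g_N$ is a factor of a nonzero intersection polynomial. By Hensel's lemma it has a root $t_N\in K$ with $t_N\to t_0$. (When $t_0$ is a unit, we first multiply $g_N$ by a power of $t$ to make it a polynomial.) This proves part (a) for $p$-adic fields.

\subsection{The real case}

Let $I$ be an open interval in $(-1,0)$ or in $(0,1)$. The braid $\Theta=(\sigma_1\sigma_2)^3$ acts on the span of $v_1,v_2$ as the scalar $t^3$, and it fixes $Y$. We have
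\[
v_3=\frac{Y-X}{1+t+t^2},\qquad \langle v_3,X\rangle=-t(1+t),\qquad \langle v_3,Y\rangle=(1+t)(1+t^2).
\]
For $j\in\Z$ and $n\geq0$, Lemma~\ref{lem:diagonal} therefore gives
\begin{equation}
\label{eq:real}
\langle v_3,\Theta^jD^nv_3\rangle=\frac{1+t}{1+t+t^2}\,(1+t^2+t\mu),
\qquad \mu=\frac{(-1)^nt^{3j}}{(1+t)^{3n}}.
\end{equation}
Take $j$ even, and fix the parity of $n$ so that $t\mu<0$ on $I$. We have $|\mu|=|t|^{3(j-n\theta(t))}$, where $\theta(t)=\log(1+t)/\log|t|$.

The function $\theta$ is not constant on $I$, so there are $t_1,t_2\in I$ with $\theta(t_1)<\theta(t_2)$. Let $n$ be large, and let $j$ be an even integer nearest to $n(\theta(t_1)+\theta(t_2))/2$. Then $|\mu(t_1)|$ is small and $|\mu(t_2)|$ is large, so \eqref{eq:real} is positive at $t_1$ and negative at $t_2$.

By \eqref{eq:power}, the matrices of $\sigma_a^N\sigma_c^N\sigma_b^N$ converge to $D$ at both points as $N\to\infty$. For large $N$, the intersection polynomial
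\[
\langle v_3,\Theta^j(\sigma_a^N\sigma_c^N\sigma_b^N)^nv_3\rangle
\]
therefore changes sign on $I$, and so has a root there. This completes the proof of part (a).

\section{The action on flags}
\label{section:flags}

Let $K$ and $t$ be as in part (b) of the Main Theorem. Let $\mathcal O$ be the valuation ring of $K$, with maximal ideal $\mathfrak m$. A {\it flag} is a pair $(\ell,P)$ consisting of a line $\ell$ and a plane $P\supset\ell$ in $K^3$; the space of flags is compact. Let $P_1$ be the plane on which the first row of $J$ vanishes, and let $\ell_1=Kv_1$.

\begin{lemma}
\label{lem:pencils}
Let $Z$ be a nonempty closed set of flags that is invariant under $\B_4$. Then $Z$ contains every flag whose plane is $P_1$, and every flag whose line is $\ell_1$.
\end{lemma}

\begin{proof}
The lines $Kv_1,Kv_2,Kv_3$ lie in a single orbit and span $K^3$. Hence $Z$ contains a flag whose plane $P$ does not contain $v_1$. By \eqref{eq:power}, the planes $\sigma_1^nP$ converge to $P_1$ as $n\to\infty$. By compactness, $Z$ contains a flag $(\ell,P_1)$.

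Let $\ell'$ be any line in $P_1$, and choose primitive vectors $z,z'\in\mathcal O^3$ spanning $\ell,\ell'$. For each $k$, the local ring $R=(\Z/p^k)[t]/(t^k)$ maps onto $\mathcal O/\mathfrak m^k$, and the reductions of $z,z'$ lift to unimodular vectors of $E$. Proposition~\ref{prop:transitive} gives a braid in $\cM$ which, modulo $\mathfrak m^k$, induces an automorphism of $P_1\cap\mathcal O^3$ that takes $z$ to $z'$. This braid moves $(\ell,P_1)$ to a flag congruent to $(\ell',P_1)$ modulo $\mathfrak m^k$. Letting $k\to\infty$ proves the first assertion.

For the second, note that $S=\diag(1,t^{-1},t^{-2})J$ is symmetric and invertible, and that
\[
S\rho(\sigma_i)=S-t^{i-1}(Sv_i)(Sv_i)^T
\]
is symmetric. Thus each $\sigma_i$ is self-adjoint for the bilinear form $S$, and $(\sigma_iW)^\perp=\sigma_i^{-1}W^\perp$ for every subspace $W$. It follows that $\{(P^\perp,\ell^\perp):(\ell,P)\in Z\}$ is again nonempty, closed and invariant. Since $P_1^\perp=\ell_1$, the first assertion for this set is the second assertion for $Z$.
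\end{proof}

\begin{proof}[Proof of part (b) of the Main Theorem]
We claim first that every nonempty closed invariant set $Z$ of flags has the following property: each line of $K^3$ occurs in some flag of $Z$.

Call a plane {\it full} if all the flags with that plane lie in $Z$. The set of full planes is closed and invariant, and it contains $P_1$ by Lemma~\ref{lem:pencils}. Applying the lemma to the set of all flags with full plane, we find that every plane containing $\ell_1$ is full. These planes cover $K^3$, which proves the claim.

Now let $Z$ be the closure of an orbit. Let $Z'$ consist of those flags $(\ell,P)$ such that every flag with line $\ell$ lies in $Z$. The set $Z'$ is closed and invariant, and it is nonempty by Lemma~\ref{lem:pencils}. The claim, applied to $Z'$, says that $Z$ contains every flag.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
Suppose that a Burau matrix modulo $p$ has its class in the open subgroup $\PGL_3(\F_p[[t]])$. After multiplication by a power of $t$, it is a matrix $g\in\GL_3(\F_p[[t]])$ that still satisfies \eqref{eq:unitary}. Then neither $g$ nor $\bar g$ involves negative powers of $t$, so $g\in\GL_3(\F_p)$. The projective image is therefore discrete.

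If $\rho$ is faithful modulo $p$, this image is isomorphic to the quotient of $\B_4$ by its center. That group is finitely presented and maps onto $\PSL_2(\Z)$, so it does not have Kazhdan's property (T). Every lattice in $\PGL_3(\F_p((t)))$ has property (T) \cite[Chapter 1]{BHV}. Hence the covolume is infinite, and the orbits on flags are dense by part (b).
\end{proof}

\section{A finiteness criterion}
\label{section:fp}

We return to coefficients in $\Lambda$. We will use the action on the Bruhat--Tits building of $\SL_3(\Q((t)))$, which is a contractible complex of dimension two; Witzel--Zaremsky \cite{WZ} have used this building to study $\rho_4$. We will also use a theorem of Bieri \cite[Theorem B]{Bieri}: in a finitely generated group of cohomological dimension at most two, a finitely presented normal subgroup of infinite index is free.

At $t=-1$, the vector $w=v_1+v_3$ is fixed by $\B_4$. The action on $\Z^3/\Z w$ is the composite
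\[
\psi:\B_4\to\B_3\to\SL_2(\Z)
\]
of the standard surjections. In particular $\psi$ factors through $\rho$, and $\psi(F)=1$.

\begin{lemma}
\label{lem:cd}
The group $Q=\rho([\B_4,\B_4])$ has cohomological dimension at most two.
\end{lemma}

\begin{proof}
The group $Q$ lies in $\SL_3(\Lambda)$, so it preserves the types of the vertices of the building. It therefore suffices to show that an element $g\in Q$ which fixes a vertex is trivial.

The entries of all the powers $g^n$, $n\in\Z$, have $t$-adic valuation at least $-d$, for some fixed $d$. By \eqref{eq:unitary} the same holds for $\bar g^n$. These entries are thus integer combinations of $t^{-d},\dots,t^d$. For $t$ on a short closed arc of the unit circle about $1$, the matrix $t^{-1/2}J$ is Hermitian and positive definite. So the entries are uniformly bounded on this arc, and only finitely many of them can occur. Hence $g$ has finite order.

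The eigenvalues of $g$ are then roots of unity, and can be computed at $t=-1$. The commutator subgroup of $\SL_2(\Z)$ is torsion-free, so at $t=-1$ the element $g$ acts trivially on both $\Z w$ and $\Z^3/\Z w$. All of its eigenvalues equal $1$, and so $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
If $\rho$ is faithful then $\rho(F)$ is free of rank two. Conversely, suppose that $\rho(F)$ is finitely presented. The group $[\B_4,\B_4]$ is an extension of the rank two free group $[\B_3,\B_3]$ by $F$, so $Q$ is finitely generated. The subgroup $\rho(F)$ is normal in $Q$, and $\psi$ shows that its index is infinite. By Lemma~\ref{lem:cd} and Bieri's theorem, $\rho(F)$ is free.

At $t=-1$, each element of $F$ acts by $x\mapsto x+\varphi(x)w$ for some homomorphism $\varphi:\Z^3/\Z w\to\Z$. For $\sigma_3\sigma_1^{-1}$ we have $\varphi(v_2)=-1$. The homomorphisms that occur form a nonzero group invariant under $\SL_2(\Z)$, and so a group of rank two.

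Thus $\rho(F)$ is a two-generator free group that maps onto $\Z^2$, and its rank is two. Since free groups of finite rank are Hopfian, $\rho$ is injective on $F$. By Birman's theorem, $\rho$ is faithful.
\end{proof}

\section{An example}
\label{section:example}

We close by explaining why we have not used the Main Theorem of \cite{BBB}. In this section we adopt the notation and numbering of the July 2026 version of that paper.

Two arcs $\alpha$ and $\beta_*^3$ in the five-punctured disk are fixed there. For $\Gamma\in\B_5$, let $\iota(\Gamma)$ be the geometric intersection number of $\alpha$ with the image of $\beta_*^3$ under $\Gamma$. The Moody polynomial of $\Gamma$ is a sum
\[
\Moody_\Gamma=\sum_{i=1}^{\iota(\Gamma)}\epsilon_it^{k_i}
\]
over the crossings, taken in order along the image arc. The {\it parity condition} says that $\epsilon_{i+1}=-\epsilon_i$ exactly when $k_{i+1}-k_i$ is odd.

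The proof of \cite[Theorem 6.9]{BBB}, by way of \cite[Proposition 6.7]{BBB}, asserts the following. Every nontrivial Brunnian braid in $\B_4$ has a conjugate $\Phi$ for which some $\Gamma\in\B_5$ satisfies
\begin{equation}
\label{eq:certificate}
\text{$\Gamma$ and $\Phi\Gamma$ both satisfy the parity condition, and }\ \iota(\Phi\Gamma)\neq\iota(\Gamma).
\end{equation}

Let $A_{14},A_{24},A_{34}$ be the standard pure braid generators that involve the fourth strand, and set
\[
T=(\sigma_1\sigma_2)^6,\qquad \Psi=[A_{14},[A_{24},A_{34}]],\qquad \Phi_0=T\Psi T^{-1}\Psi^{-1}.
\]

\begin{proposition}
\label{prop:gap}
The braid $\Phi_0$ is nontrivial and Brunnian. If $\Phi$ is any conjugate of $\Phi_0$, then no $\Gamma\in\B_5$ satisfies \eqref{eq:certificate}.
\end{proposition}

\begin{proof}
The braid $\Psi$ is Brunnian, and the Brunnian braids form a normal subgroup, so $\Phi_0$ is Brunnian. The $A_{i4}$ generate a free group of rank three. If $z=A_{14}A_{24}A_{34}$, then $(\sigma_1\sigma_2)^3z$ is the central full twist, and so $\Phi_0=z^{-2}\Psi z^2\Psi^{-1}$. In this free group, $\Psi$ is a nontrivial element of the commutator subgroup, whereas $z$ has nonzero image in the abelianization. Hence $\Psi$ and $z^2$ do not commute, and $\Phi_0\neq1$.

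At $t=-1$ we have $1+t+t^2\neq0$, so the unreduced Burau representation of $\B_3$ is the direct sum of $\rho_3$ and a trivial representation. The braid $T$ acts on the first summand by $t^6=1$. It therefore lies in the kernel of the unreduced Burau representation of $\B_5$ at $t=-1$. This kernel is normal, so it also contains $\Phi$.

Up to a unit, $(1-t)\Moody_\Gamma$ is a fixed matrix coefficient of the unreduced Burau matrix of $\Gamma$. Indeed, it is the pairing of $\alpha$ with the image of the loop that surrounds $\beta_*^3$. It follows that
\[
|\Moody_{\Phi\Gamma}(-1)|=|\Moody_\Gamma(-1)|\qquad\text{for every }\Gamma\in\B_5.
\]
On the other hand, the parity condition says precisely that $\epsilon_i(-1)^{k_i}$ does not depend on $i$. If both $\Gamma$ and $\Phi\Gamma$ satisfy it, then
\[
\iota(\Phi\Gamma)=|\Moody_{\Phi\Gamma}(-1)|=|\Moody_\Gamma(-1)|=\iota(\Gamma).\qedhere
\]
\end{proof}

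The same proof applies with any number of added strands, so the argument of \cite{BBB} cannot be repaired by a different choice of $\Gamma$. A proof that $\rho_4$ is faithful has to use information that is lost at $t=-1$.

\end{document}
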